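\documentclass{llncs}
\usepackage{amssymb,amsmath}
\usepackage{tikz}
\tikzset{vtx/.style={line width=2pt}}

\title{Visibility Representations on the Torus and the Klein Bottle
by Splitting Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Biedl's theorem that every toroidal graph without
loops has a visibility representation on the rectangular flat torus. The
proof contracts edges until one of two triangulations with at most three
vertices remains, draws that triangulation, and undoes each contraction
inside a thin box. It uses no flows, $st$-orders or drawing results for
planar graphs, and it preserves the embedding. The same induction works on
the Klein bottle.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A visibility representation draws the vertices of a graph as horizontal
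segments and its edges as vertical segments between them, without
crossings. Such drawings go back to Otten and van Wijk \cite{OW78} and to
Duchet et al.~\cite{DHLM83}. They are well understood in the plane
\cite{RT86,TT86} and have been carried over to the cylinder \cite{TT91}
and the projective plane \cite{Hut05}.

Mohar and Rosenstiehl \cite{MR98} constructed them for toroidal graphs, on
a torus obtained by gluing the opposite sides of a parallelogram. They
asked whether a rectangle always suffices, as had Tamassia and Tollis
\cite{TT91}. Biedl \cite{Bie22} answered this with the following theorem,
for which we give a simpler proof.

\begin{theorem}
\label{thm:tor}
Every loopless graph embedded on the torus has a visibility representation
on the rectangular flat torus, and the representation can be chosen to
respect the embedding.
\end{theorem}

Biedl's proof, the only earlier one that we know of, cuts the torus into a
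cylinder. It then uses a maximum flow to link the two halves of each cut
edge by non-crossing paths, finds an $st$-order compatible with these
paths, and builds a drawing that keeps each path on one column. All this
serves to make the two ends of the cylinder fit together again. Our
drawings stay on the torus throughout, so nothing has to be fitted.

We return to the older strategy of shrinking the graph, drawing what is
left, and reversing the steps in the drawing. This strategy was used for
visibility representations in \cite{Hut05,MR98} and for toroidal Schnyder
woods in \cite{GL14}. We claim no novelty for it, for the local steps in
Lemma~\ref{lem:local}, or for the familiar innermost-cycle argument in
Lemma~\ref{lem:twocycle}. What is new is where to stop. As Biedl points
out, Mohar and Rosenstiehl need a parallelogram because they end at a
single vertex with crossing loops. We refuse every contraction that would
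create crossing loops or a contractible loop. This rule turns out to leave
only two triangulations, and both can be drawn in a rectangle.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}

Graphs may have parallel edges and loops. An edge is {\em proper} if it is
not a loop. A loop counts as a cycle, and a {\em 2-cycle} consists of two
parallel proper edges. The {\em rotation} at a vertex of an embedded graph
is the cyclic order of the edge-ends around it. A {\em map} is an embedded
graph whose faces are open disks; the boundary of a face may repeat
vertices and edges. A face with two sides is a {\em digon}, and a
{\em triangulation} is a map in which every face has three sides. By
Euler's formula, a triangulation of the torus or the Klein bottle with $n$
vertices has $3n$ edges and $2n$ faces. For a proper edge $e$, we obtain
$G/e$ by {\em contracting} $e$ within the surface. All other edges are
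kept, so the edges parallel to $e$ become loops. Closed walks keep their
homotopy classes.

Take a rectangle $Q=[0,w]\times[0,h]$ and identify $(0,y)$ with $(w,y)$.
Also identifying $(x,0)$ with $(x,h)$ gives a {\em rectangular flat torus}.
Identifying $(x,0)$ with $(w-x,h)$ instead gives a {\em rectangular flat
Klein bottle}. The {\em winding number} of a closed curve is the number of
times it passes upward through the top side of $Q$, minus the number of
times it passes downward. We ignore directions when calling two closed
curves homotopic. We use the following standard facts; see
\cite{MT01,Sti93} for background on surfaces.
\begin{description}
\item[(F1)] A contractible simple closed curve bounds a disk.
\item[(F2)] Two disjoint non-contractible simple closed curves on the torus
cut it into two annuli. In particular they are homotopic.
\item[(F3)] The closed walks at a vertex of a toroidal map generate the
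fundamental group $\mathbb{Z}^2$ of the torus.
\item[(F4)] Cutting the Klein bottle along a non-contractible simple closed
curve $C$ of winding number 0 gives an annulus. Up to sign, the winding
number of any closed curve is the net number of times it crosses $C$.
\end{description}

A {\em visibility representation} assigns pairwise disjoint horizontal
{\em vertex-segments} to the vertices and vertical {\em edge-segments} to
the edges. Each edge-segment connects the vertex-segments of its endpoints,
and its interior meets no other segment. Segments may continue across the
sides of $Q$, but no vertex-segment is a full circle. After lengthening the
vertex-segments slightly, we may assume that edge-segments end at their
interior points.

Shrinking every vertex-segment to a point yields an embedded graph. The
representation {\em respects} a given embedding if the two agree up to a
homeomorphism of the surface. We call a graph embedded on the torus or the
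Klein bottle {\em drawable} if it has such a representation on the
rectangular flat version of its surface.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Constructing the Representations}

We first show that any contraction can be undone in a drawing
(Section~\ref{subse:local}). Hence it suffices to draw the triangulations
in which every contraction would create an unwanted loop
(Section~\ref{subse:reduce}). On the torus these have two or three
vertices, and we draw them explicitly (Section~\ref{subse:base}).
Section~\ref{subse:together} concludes the proof of Theorem~\ref{thm:tor}
and then treats the Klein bottle.

%----------------------------------------------------------------------
\subsection{Undoing a Contraction}
\label{subse:local}

\begin{lemma}
\label{lem:local}
A graph $G$ embedded on the torus or the Klein bottle is drawable if
\begin{enumerate}
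\item[(a)] two distinct edges $e,e'$ bound a digon and $G-e$ is drawable, or
\item[(b)] $G/e$ is drawable for some proper edge $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), draw $e$ right next to $e'$.

For (b), let $e=(u,v)$, and let $z$ be the contracted vertex. In a drawing
of $G/e$, choose local coordinates in which the segment of $z$ is
$[p,q]\times\{0\}$. For small $\varepsilon>0$, the box
$B=[p,q]\times[-2\varepsilon,2\varepsilon]$ meets only this segment and the
edge-ends at $z$. These enter $B$ through its top and bottom sides, and
their order around $B$ is the rotation at $z$.

We recover $G$ by cutting this rotation in two places, giving one part to
$u$ and the other to $v$. Mark the two places by points on the top or
bottom side of $B$. Choose the marks so that their $x$-coordinates $a,b$
satisfy $p<a<b<q$ and are used by no edge-end at $z$. By symmetry, assume
that the mark at $a$ is on the top side. We replace the segment of $z$ as
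follows; see Fig.~\ref{fig:split}.
\begin{itemize}
\item Suppose the mark at $b$ is on the top side. Then one endpoint of $e$,
say $v$, owns exactly the top edge-ends between $a$ and $b$. Draw $u$ as
$[p,q]\times\{0\}$ and $v$ as $[a,b]\times\{\varepsilon\}$.
\item Suppose the mark at $b$ is on the bottom side. Then one endpoint of
$e$, say $v$, owns exactly the top edge-ends to the right of $a$ and the
bottom edge-ends to the right of $b$. Draw $u$ as $[p,b]\times\{0\}$ and
$v$ as $[a,q]\times\{\varepsilon\}$.
\end{itemize}
In both cases, let each edge-end run into $B$ until it first hits a
vertex-segment. This is the segment of its owner. No edge-end enters the
rectangle $(a,b)\times(0,\varepsilon)$ between $u$ and $v$, so we can draw
$e$ there. The rotation at $z$ has now been cut at the two marks and
nothing has changed outside $B$, so the result is a drawing of $G$. \qed
\end{proof}

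\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=0.48,yscale=0.8]
\begin{scope}
\draw[dotted] (0,-1) rectangle (6,1);
\draw[vtx] (0,0) node[left]{$z$} -- (6,0);
\foreach \x in {0.7,2.4,3.6,5.3} \draw (\x,1)--(\x,0);
\foreach \x in {1.2,2.8,4.9} \draw (\x,-1)--(\x,0);
\end{scope}
\begin{scope}[xshift=8cm]
\draw[dotted] (0,-1) rectangle (6,1);
\draw[vtx] (0,0) node[left]{$u$} -- (6,0);
\draw[vtx] (1.8,0.5) node[left]{$v$} -- (4.3,0.5);
\foreach \x in {0.7,5.3} \draw (\x,1)--(\x,0);
\foreach \x in {2.4,3.6} \draw (\x,1)--(\x,0.5);
\foreach \x in {1.2,2.8,4.9} \draw (\x,-1)--(\x,0);
\draw (3.2,0)--node[right]{$e$}(3.2,0.5);
\node at (1.8,1) {$\times$}; \node at (1.8,1.35) {$a$};
\node at (4.3,1) {$\times$}; \node at (4.3,1.35) {$b$};
\end{scope}
\begin{scope}[xshift=16cm]
\draw[dotted] (0,-1) rectangle (6,1);
\draw[vtx] (0,0) node[left]{$u$} -- (4.3,0);
\draw[vtx] (1.8,0.5) node[left]{$v$} -- (6,0.5);
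\draw (0.7,1)--(0.7,0);
\foreach \x in {2.4,3.6,5.3} \draw (\x,1)--(\x,0.5);
\foreach \x in {1.2,2.8} \draw (\x,-1)--(\x,0);
\draw (4.9,-1)--(4.9,0.5);
\draw (3.2,0)--node[right]{$e$}(3.2,0.5);
\node at (1.8,1) {$\times$}; \node at (1.8,1.35) {$a$};
\node at (4.3,-1) {$\times$}; \node at (4.3,-1.4) {$b$};
\end{scope}
\end{tikzpicture}
\caption{The box $B$ around $z$, and the two ways of splitting $z$.}
\label{fig:split}
\end{figure}

%----------------------------------------------------------------------
\subsection{Reducing the Graph}
\label{subse:reduce}

Contractions create loops, so we must say which loops are allowed. A graph
on the torus is {\em good} if no loop is contractible and any two loops at
the same vertex are homotopic. A graph on the Klein bottle is {\em good} if
every loop has non-zero winding number (and hence is non-contractible).
Loopless graphs are good. A good triangulation $T$ is {\em reduced} if it
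has no proper edge $e$ for which $T/e$ is good. The next two lemmas hold on
either surface.

\begin{lemma}
\label{lem:reduce}
If all reduced triangulations are drawable, then so are all good graphs.
\end{lemma}
\begin{proof}
Let $G$ be good. Add edges until it is a map, and subdivide each added
edge. Then put a new vertex into each face and join it to all corners of
that face. This adds no loop, so $G$ is a subgraph of a good triangulation.
Subgraphs of drawable graphs are drawable, so it suffices to draw every
good map $M$ whose faces have at most three sides.

We use induction on the number of edges. No face of $M$ has just one side,
since that side would be a contractible loop. If $M$ has a digon, then its
sides are distinct edges, or else the surface would be a sphere or a
projective plane. Delete one of them and apply induction and
Lemma~\ref{lem:local}(a). Otherwise $M$ is a triangulation. If it is not
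reduced, then some $M/e$ is good. Contraction makes no face longer, so we
can apply induction and Lemma~\ref{lem:local}(b). \qed
\end{proof}

\begin{lemma}
\label{lem:twocycle}
In a reduced triangulation $T$,
\begin{enumerate}
\item[(a)] every edge at a vertex without loops lies on a 2-cycle, and
\item[(b)] no 2-cycle is contractible.
\end{enumerate}
\end{lemma}
\begin{proof}
If an edge $e$ violated (a), then the contracted vertex of $T/e$ would
carry only the loops of the other endpoint of $e$. So $T/e$ would be good.

If (b) fails, use (F1) to choose a 2-cycle that bounds an inclusion-minimal
disk $D$. No loop lies in $D$ since $T$ is good, and no other 2-cycle lies
in $D$ by minimality. So by (a) there is no vertex inside $D$. An edge
inside $D$ would now be a loop or give another 2-cycle. Thus $D$ is a
digon, which a triangulation does not have. \qed
\end{proof}

%----------------------------------------------------------------------
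\subsection{Drawing the Reduced Triangulations}
\label{subse:base}

\begin{lemma}
\label{lem:small}
A reduced triangulation $T$ of the torus has either three vertices and no
loop, or two vertices and a loop at each.
\end{lemma}
\begin{proof}
We claim that
\begin{equation}
\text{every non-contractible cycle contains an endpoint of every proper edge.}
\tag{$*$}
\end{equation}
Suppose that such a cycle $Z$ avoids both endpoints of a proper edge $e$.
The loops at the contracted vertex of $T/e$ come from loops and 2-cycles of
$T$, so they are non-contractible by Lemma~\ref{lem:twocycle}(b). They are
disjoint from $Z$, hence all homotopic to $Z$ by (F2). So $T/e$ is good, a
contradiction.

Assume first that $T$ has no loop. By Lemma~\ref{lem:twocycle} every edge
lies on a non-contractible 2-cycle, so by $(*)$ any two edges share an
endpoint. Any face has three distinct vertices, and an edge at a fourth
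vertex would miss one of its sides. So $T$ has exactly three vertices.

Now assume that $T$ has a loop at $v$. By $(*)$ every proper edge is
incident to $v$. If a second vertex has a loop, then every proper edge is
incident to it as well, so there is no third vertex and we are done.
Otherwise every vertex $u\neq v$ has $v$ as its only neighbour. In each
triangle at $u$, the side opposite $u$ is then a loop at $v$. So any walk
$v,u,v$ can be pushed across these triangles onto loops at $v$, and by (F3)
the loops at $v$ generate $\mathbb{Z}^2$. This is impossible, because they
are all homotopic and $\mathbb{Z}^2$ is not cyclic. \qed
\end{proof}

\begin{lemma}
\label{lem:base}
Every reduced triangulation of the torus is drawable.
\end{lemma}
\begin{proof}
We first check that each case of Lemma~\ref{lem:small} describes only one
good triangulation, up to homeomorphism.

With three vertices and no loop, each of the six faces contains each vertex
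once. Deleting a vertex therefore leaves three parallel edges with a single
hexagonal face. Three parallel edges can be given rotations in only two
ways, and one of these is planar. So this map is unique, and the
triangulation arises by joining a new vertex to the six corners of its
face.

With two vertices, pick a loop at each. By (F2) these cut the torus into
two annuli. Since faces are disks, each annulus contains an edge between
its two boundaries. Cutting along that edge leaves a quadrilateral without
inner vertices, which has exactly one diagonal. So each annulus is a ring
of two triangles, one based on each loop. Two such rings can be glued to a
torus, vertex to vertex, in only one way.

It remains to draw one triangulation of each kind; see
Fig.~\ref{fig:base}(a,b). For $k\in\{2,3\}$ let $Q=[0,2k]\times[0,k]$, with
$x$-coordinates taken modulo $2k$. For $i=0,\dots,k-1$, let vertex $v_i$
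occupy the entire line $y=i+\frac12$ except for the gap
$2i-\frac12<x<2i+\frac12$. The vertex-segments divide the columns
$x=0,\dots,2k-1$ into pieces, and we make every piece an edge.

Each face is a rectangle between two consecutive columns, into which at
most one end of a vertex-segment protrudes. It is a triangle if there is
such an end, and a digon otherwise. For $k=2$ all faces are triangles, and
columns 0 and 2 are non-contractible loops at $v_1$ and $v_0$. For $k=3$
every column meets at least two vertex-segments, so there is no loop, and
deleting duplicate edges until no digon remains gives a triangulation. \qed
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.6]
\begin{scope}
\draw[dotted] (0,0) rectangle (4,2);
\foreach \x in {0,...,4} \draw (\x,0)--(\x,2);
\draw[vtx] (0.5,0.5)--(3.5,0.5) (0,1.5)--(1.5,1.5) (2.5,1.5)--(4,1.5);
\node[left] at (0,0.5) {$v_0$}; \node[left] at (0,1.5) {$v_1$};
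\node at (2,-0.7) {(a)};
\end{scope}
\begin{scope}[xshift=6cm]
\draw[dotted] (0,0) rectangle (6,3);
\foreach \x in {0,...,6} \draw (\x,0)--(\x,3);
\draw[vtx] (0.5,0.5)--(5.5,0.5) (0,1.5)--(1.5,1.5) (2.5,1.5)--(6,1.5)
           (0,2.5)--(3.5,2.5) (4.5,2.5)--(6,2.5);
\node[left] at (0,0.5) {$v_0$}; \node[left] at (0,1.5) {$v_1$};
\node[left] at (0,2.5) {$v_2$};
\node at (3,-0.7) {(b)};
\end{scope}
\begin{scope}[xshift=14cm]
\draw[dotted] (0,0) rectangle (4,1);
\foreach \x in {0,...,4} \draw (\x,0)--(\x,1);
\draw[vtx] (0,0.5)--(2.5,0.5) (3.5,0.5)--(4,0.5);
\node[left] at (0,0.5) {$v_0$};
\node at (2,-0.7) {(c)};
\end{scope}
\end{tikzpicture}
\caption{The base cases: (a) and (b) for the torus, (a) and (c) for the
Klein bottle. The left and right side of each rectangle both show column 0.}
\label{fig:base}
\end{figure}

%----------------------------------------------------------------------
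\subsection{Completing the Proofs}
\label{subse:together}

By Lemmas~\ref{lem:reduce} and \ref{lem:base}, every good graph on the
torus is drawable. Loopless graphs are good, so Theorem~\ref{thm:tor} is
proved.

Biedl \cite{Bie22} also gave the analogous theorem for the Klein bottle.
To obtain it, we only need to exchange the base cases.

\begin{theorem}
\label{thm:Klein}
Every loopless graph embedded on the Klein bottle has a visibility
representation on the rectangular flat Klein bottle that respects the
embedding.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:reduce} it suffices to draw any reduced triangulation
$T$. We show that there is at most one such $T$ with one vertex and at most
one with more, and then draw one of each kind.

Suppose that $T$ has one vertex, hence three loops and two faces. Direct
the loops so that their winding numbers are positive. A face boundary has
winding number 0, so in each face the winding number of one side is the sum
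of the other two. A loop $\gamma$ of largest winding number can only occur
as this side, so it occurs once in each face. Call the other loops
$\alpha,\beta$. Up to renaming, the other two sides of the two faces read
$\alpha\beta$ and $\alpha\beta$, or $\alpha\beta$ and $\beta\alpha$, or
$\alpha\alpha$ and $\beta\beta$. The first gluing gives a sphere and the
second a torus, so $T$ is the third.

Now suppose that $T$ has several vertices. Since $T$ is reduced, every
proper edge lies on a 2-cycle of winding number 0. We claim that every
vertex $v$ has a loop. Lift $T$ to the infinite cylinder made of stacked
copies of $Q$, every second one mirrored. A cycle lifts to a cycle exactly
if its winding number is 0, so the lifted triangulation is loopless. If $v$
has no loop, then every edge at a lift $\tilde v$ of $v$ has a parallel
edge. Choose parallel edges $e,e'$ that are as close as possible in the
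rotation at $\tilde v$. They are not consecutive, or else the third side of
the triangle between them would be a loop. So some edge $f$ lies between
them. By the choice of $e,e'$, edge $f$ is not parallel to them, and an
edge $f'$ parallel to $f$ does not lie between them. Then the cycles
$e\cup e'$ and $f\cup f'$ meet only at $\tilde v$ and cross there. This is
impossible on a cylinder, which proves the claim.

Take a 2-cycle $C$ of winding number 0, with vertices $u,v$. It is
non-contractible by Lemma~\ref{lem:twocycle}(b). By (F4) every loop meets
$C$, so $u$ and $v$ are the only vertices. Cut along $C$ to get an annulus
with $u,v$ on one boundary and their copies $u',v'$ on the other. A loop at
$u$ and a loop at $v$ become edges $(u,u')$ and $(v,v')$. They divide the
annulus into two quadrilaterals $u,v,v',u'$, each with one diagonal. A
diagonal is a proper edge of $T$, so it lies on a 2-cycle of winding number
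0. By (F4) its partner must be the other diagonal, and both must have the
same ends in the annulus, say $u$ and $v'$. This determines the annulus.
There are two ways to glue its boundaries with $u=u'$ and $v=v'$, and one
of them gives a torus. So $T$ is unique.

For the one-vertex drawing, let $Q=[0,4]\times[0,1]$, let the vertex occupy
the line $y=\frac12$ except for $\frac52<x<\frac72$, and make all pieces of
the four columns edges (Fig.~\ref{fig:base}(c)). For the two-vertex
drawing, take the drawing with $k=2$ from Lemma~\ref{lem:base} and glue its
rectangle to a Klein bottle (Fig.~\ref{fig:base}(a)). In both drawings each
face contains exactly one end of a vertex-segment and so is a triangle.
All loops are vertical and so have non-zero winding number. In the second
drawing, the two proper edges inside $Q$ form a 2-cycle of winding number
0, and so do the two that cross the top side. Hence both drawings show
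reduced triangulations. \qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further Remarks}

\paragraph{Loops.}
On the rectangular flat torus a loop must be drawn as an entire column, so
every drawable graph is good. This is the obstruction noted in
\cite{Bie22,MR98}, and our proof shows that it is the only one: a graph
embedded on the torus is drawable if and only if it is good.

\paragraph{Path-constrained orders.}
Lemma~2 of the arXiv version of \cite{Bie22} states that simple,
edge-disjoint, non-crossing paths from $s$ to $t$ in a 2-connected plane
graph can all be directed from $s$ to $t$ by a bipolar (in particular
acyclic) orientation. In this generality it needs a further hypothesis.
Join $s$ and $t$ to all vertices of a triangle $v_0v_1v_2$. The three paths
$s,v_i,v_{i+1},t$ (indices modulo 3) satisfy the assumptions, but they
force a directed triangle. Our proofs of Theorems~\ref{thm:tor} and
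\ref{thm:Klein} do not use this lemma.

\paragraph{Grid-size and run-time.}
On the torus only the cyclic orders of the coordinates matter, so the
drawing of Theorem~\ref{thm:tor} needs at most $n$ rows for its $n$
vertices and $m$ columns for its $m$ edges. Biedl also states a bound of
$m-n$ columns when all faces are bounded by simple cycles, and a run-time
of $O(n^{1.5})$. We have not tried to match these. Since each contraction
is undone locally, one may hope to reach the linear run-time asked for in
\cite{Bie22} by this route.

\begin{question}
Can a sequence of contractions leading to a reduced triangulation be found,
and undone in the drawing, in linear time?
\end{question}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
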